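\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CA}{\mathcal A}\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}\newcommand{\CQ}{\mathcal Q}
\newcommand{\CS}{\mathcal S}\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathcal X}\newcommand{\CY}{\mathcal Y}
\newcommand{\FF}{\mathbb F}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\uE}{\underline{\mathcal E}}
\newcommand{\tg}{\tilde\gamma}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
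\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Moduli of marked supersingular Enriques surfaces]
{A short construction of the moduli space of marked supersingular
Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of the moduli scheme of marked Enriques
surfaces with supersingular K3 cover in characteristic $p\geq3$, and of its
\'etale surjective period map. The period scheme turns out to be
quasi-projective. The moduli scheme is coarse, and we show that the fine
representability asserted in earlier work of Behrens does not hold.
\end{abstract}
\maketitle

\section*{Introduction}

A complex Enriques surface is determined by the Hodge structure of its K3
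cover together with the covering involution, and the periods that occur form
a quasi-projective variety \cite{Na}.

In characteristic $p\geq3$, Ogus' crystalline Torelli theorem \cite{Og83}
replaces Hodge theory when the cover is supersingular, that is, has Picard
number $22$. Following Behrens \cite{Be}, we then call the Enriques surface
\emph{supersingular} too. Jang \cite{Ja} described the covering involutions
by embeddings of $\Gamma(2)$, where $\Gamma$ is the even unimodular lattice
of signature $(1,9)$, and Behrens used this description to study moduli. Put
$\Gamma'=\Gamma\oplus\ZZ/2\ZZ$ and let $N_\sigma$ be the K3 lattice of Artin
invariant $\sigma$. His functor on algebraic spaces over $\FF_p$ is
\[
\uE_\sigma(S)=\left\{\begin{array}{l}
\text{families $\CY\to S$ of supersingular Enriques surfaces with}\\
\text{a $\Gamma'$-marking $\tg$ and a canonizing datum $(\CL,\mu)$, whose}\\
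\text{K3 cover has an $N_\sigma$-marking fppf locally on $S$}
\end{array}\right\}\Big/\cong .
\]
The terms are recalled in Section \ref{sec:pre}. The main result
\cite[Theorem 5.9]{Be} asserts that $\uE_\sigma$ is represented by a scheme
locally of finite type, with an \'etale surjection onto a separated scheme of
finite type that is AF (finite subsets lie in affine open subsets). The
argument there, the only one we know of, is an induction on $\sigma$ that
alternates finite group quotients with pushouts of Deligne--Mumford stacks.
We prove the following for the same functor and for all $p\geq3$ and
$1\leq\sigma\leq10$.

\begin{theorem*}[Theorem \ref{main}]
The functor $\uE_\sigma$ has a coarse moduli scheme $\CE_\sigma$, locally of
finite type over $\FF_p$. There is a surjective morphism
$\pi^E_\sigma\colon\CE_\sigma\to\CQ_\sigma$ onto a quasi-projective
$\FF_p$-scheme which is an open immersion Zariski locally on $\CE_\sigma$.
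In particular, $\pi^E_\sigma$ is \'etale, and $\CQ_\sigma$ is separated, AF
and of finite type.
\end{theorem*}

The assertions about $\pi^E_\sigma$ and $\CQ_\sigma$ are stronger than those
of \cite{Be}. The word ``coarse'' is a weakening, and it is forced: the
statement as printed in \cite{Be} is false, and passing to the associated
sheaf or stack does not repair it.

\begin{proposition*}[Proposition \ref{notfine}]
The functor $\uE_\sigma$ is not representable for any $\sigma$. For
$\sigma\geq2$, its fppf sheafification is not an algebraic space and the
corresponding stack is not algebraic.
\end{proposition*}

The proof of the theorem rests on one observation. Pl\"ucker coordinates make
Ogus' period spaces $\CM_N$ finite over the single projective variety
\[
B=\PP^{r-1}/\GL_r(\FF_p),\qquad r=\tbinom{2\sigma}{\sigma},
\]
compatibly with all isometries and inclusions of lattices $N$ of Artin
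invariant at most $\sigma$. All quotients and gluings can therefore be
performed at once, by taking the spectrum of a coherent algebra on $B$. The
scheme $\CQ_\sigma$ is open in this spectrum. The locus where a given
$h\in\Gamma$ is ample embeds into $\CQ_\sigma$, and these loci are the charts
of $\CE_\sigma$. The proof occupies Sections \ref{sec:aux}--\ref{sec:main}.
Apart from standard facts it uses only Ogus' theory of K3 surfaces, which is
also the starting point of \cite{Be}. It uses no result of \cite{Be}.

In Section \ref{sec:rem} we prove the proposition and describe $\CQ_\sigma$
in terms of lattices. Section \ref{sec:tor} gives the Torelli theorem
\cite[Theorem 7.4]{Be}, where one has to divide by changes of marking.

\begin{theorem*}[Theorem \ref{torelli}]
Let $k$ be algebraically closed of characteristic $p$. The period identifies
the isomorphism classes of supersingular Enriques surfaces over $k$ of Artin
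invariant at most $\sigma$ with the $k$-points of the quasi-projective scheme
$\CQ_\sigma/O(\Gamma')$.
\end{theorem*}

The plan of assembling the moduli space from Ogus' spaces along overlattices
is due to Behrens. Lemma \ref{colim} is Koll\'ar's \cite[Lemma 17]{Ko}, stated
for diagrams. The colimit and the use of $\GL_r(\FF_p)$-invariants were
suggested by Quillen's description of the spectrum of group cohomology
\cite{Qu} and by Dickson's invariants. Our charts are a variant of those in
\cite[Proposition 1.16]{Og83}. We do not treat characteristic $2$, for which
see \cite{EHS}.

\section{Prerequisites and notation}\label{sec:pre}

Fix $p\geq3$ and $1\leq\sigma\leq10$. Schemes and algebraic spaces are over
$\FF_p$, and $k$ denotes an arbitrary algebraically closed field of
characteristic $p$. Embeddings of lattices preserve the forms.

\subsection{K3 lattices and characteristic subspaces}\label{sub:lat}
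A \emph{K3 lattice} is an even lattice $N$ of signature $(1,21)$ such that
$V_N=N^\vee/N$ is an $\FF_p$-vector space of even dimension $2\sigma(N)$. The
\emph{Artin invariant} $\sigma(N)$ lies between $1$ and $10$ and determines
$N$ \cite[\S1]{RS}. Even overlattices of K3 lattices are K3 lattices. In the
other direction, $N/pN^\vee$ is a non-degenerate quadratic space of dimension
$22-2\sigma(N)$. If $e$ is a non-zero isotropic vector in it, then
\begin{equation}\label{Ne}
N_e=\{x\in N\mid\langle x,e\rangle\equiv0\bmod p\}
\end{equation}
is a K3 lattice of Artin invariant $\sigma(N)+1$, because
$pN_e^\vee=pN^\vee+\ZZ e\subset N_e$. Such an $e$ exists if $\sigma(N)\leq9$.
Hence $N$ contains a copy of $N_\sigma$ if and only if $\sigma(N)\leq\sigma$.

A \emph{root} is a vector of square $-2$. The hyperplanes orthogonal to roots
are locally finite in $\{x\in N\otimes\mathbb R\mid x^2>0\}$, and the
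components of their complement are the \emph{chambers} of $N$. The group
$\pm W_N$ generated by $-1$ and the reflections in roots permutes the chambers
simply transitively \cite[\S1]{Og83}. It acts on $V_N$ by $\pm1$.

Give $V_N$ the form $p\langle x,y\rangle\bmod p$. A subspace
$G\subset V_N\otimes k$ is \emph{characteristic} if it is totally isotropic of
dimension $\sigma(N)$ and its sum with its Frobenius translate has dimension
$\sigma(N)+1$. These subspaces form a smooth closed subscheme $\CM_N$ of the
Grassmannian, of dimension $\sigma(N)-1$ \cite[Proposition 4.6]{Og79}. For
$G\in\CM_N(k)$, let $N(G)$ be the overlattice with $N(G)/N=G\cap V_N$.

Let $j\colon N\to N'$ be an embedding of K3 lattices. Then $\Lambda=N'/N$ is
totally isotropic in $V_N$, and $V_{N'}=\Lambda^\perp/\Lambda$. Taking
preimages in $\Lambda^\perp$ defines a closed immersion
$j^*\colon\CM_{N'}\to\CM_N$. Its image consists of the $G$ with
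$N'\subset N(G)$.

\subsection{Marked supersingular K3 surfaces}
A \emph{family} is a smooth proper morphism of algebraic spaces. The relative
Picard functor of a family of K3 or Enriques surfaces is an algebraic space
locally of finite presentation over the base \cite[Theorem 7.3]{Ar}. It is
unramified, since $H^1(\CO)=0$ on the fibres. Therefore:
\begin{itemize}
\item[$(\ast)$] Two sections of the relative Picard space that agree at a
geometric point of the base agree on an open neighbourhood of it.
\end{itemize}
An \emph{$N$-marking} of a family $\CX\to S$ of K3 surfaces is a homomorphism
$\psi\colon N\to\Pic_{\CX/S}(S)$ preserving the forms. We use Ogus' theorem in
the following form \cite[Proposition 1.16, Theorems 2.7 and III$'$]{Og83}.
See \cite[\S5]{Li} for an exposition and \cite[\S5.1]{BL} for $p=3$.

\begin{theorem}[Ogus]\label{ogus}
Let $N$ be a K3 lattice.
\begin{enumerate}
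\item Families of $N$-marked K3 surfaces have no non-trivial automorphisms,
and they have a fine moduli scheme $\CS_N$.
\item There is an \'etale period map $\pi_N\colon\CS_N\to\CM_N$. For every
embedding $j\colon N\to N'$ of K3 lattices,
$\pi_N(\CX,\psi j)=j^*\pi_{N'}(\CX,\psi)$.
\item If $(X,\psi)\in\CS_N(k)$ has period $G$, then $\psi$ extends to an
isometry $N(G)\cong\Pic(X)$. Taking the ample cone is a bijection from
$\pi_N^{-1}(G)$ to the set of chambers of $N(G)$.
\end{enumerate}
\end{theorem}

The compatibility in (2) comes from the definition of the period. Up to a
Frobenius twist it is the subspace $H^2_{\rm crys}(X/W)/(N\otimes W)$ of
$V_N\otimes k$, where $W$ is the ring of Witt vectors of $k$.

\subsection{Enriques surfaces and their covers}
Let $\CY\to S$ be a family of Enriques surfaces. A \emph{$\Gamma'$-marking} is
a homomorphism $\tg\colon\Gamma'\to\Pic_{\CY/S}(S)$ that preserves the forms
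and is bijective on geometric fibres. A \emph{canonizing datum} is a line
bundle $\CL$ that restricts to the canonical bundle on each fibre, with an
isomorphism $\mu\colon\CL^{\otimes2}\to\CO_\CY$. An isomorphism of tuples
$y=(\CY,\tg,\CL,\mu)$ consists of an isomorphism of marked families and an
isomorphism of the line bundles compatible with the maps $\mu$. We write
$\omega$ for the class of $\CL$ in $\Pic_{\CY/S}(S)$. By $(\ast)$ we have
$\tg(0,1)=\omega$.

The \emph{K3 cover} of $y$ is the \'etale double cover
$c\colon\CX=\Spec_\CY(\CO_\CY\oplus\CL)\to\CY$. Let $\iota$ be its involution
and $\Nm\colon\Pic_{\CX/S}\to\Pic_{\CY/S}$ the norm. Then $c^*$ doubles
intersection numbers, and
\[
c^*\Nm=1+\iota^*,\qquad\langle c^*a,x\rangle=\langle a,\Nm x\rangle.
\]
Over $k$, the kernel of $c^*$ is $\{0,\omega\}$. Its image is the primitive
sublattice $\Pic(X)^\iota$, because $H^2(\ZZ/2\ZZ,k^\times)=0$. The Artin
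invariant of a supersingular Enriques surface is that of $\Pic(X)$.

\section{Auxiliary functors and their moduli spaces}\label{sec:aux}

In this section we mark the K3 cover as well as the Enriques surface. The
resulting functors are open in Ogus' moduli spaces.

\subsection{The category $\CC_\sigma$}
The following data model the maps $c^*$ and $\Nm$.

\begin{definition}
An object of $\CC_\sigma$ is a K3 lattice $N$ with $\sigma(N)\leq\sigma$,
together with a primitive embedding $\gamma\colon\Gamma(2)\to N$ and a
homomorphism $\epsilon\colon N\to\ZZ/2\ZZ$. Morphisms are embeddings compatible
with $\gamma$ and $\epsilon$. For an object $N$ define
$n\colon N^\vee\to\Gamma$ by
$\langle a,n(x)\rangle_\Gamma=\langle\gamma(a),x\rangle$, and put
\[
\nu=(n,\epsilon)\colon N\to\Gamma',\qquad
K=\gamma(\Gamma)^\perp=\ker(n|_N),\qquad\iota_N=\gamma n-1.
\]
\end{definition}

We have $n\gamma=2$. Thus $\iota_N$ is the isometry of $N$ that is $1$ on
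$\gamma(\Gamma)$ and $-1$ on $K$. It acts on $V_N$ by $-1$, because
$\gamma n(N^\vee)\subset N$.

\begin{lemma}\label{finite}
The map $n\colon N\to\Gamma$ is surjective, and $K$ has discriminant
$2^{10}p^{2\sigma(N)}$. The category $\CC_\sigma$ is equivalent to a finite
category.
\end{lemma}

\begin{proof}
The image of $n$ contains $2\Gamma$. Modulo $2$, the forms on $N$ and $\Gamma$
are perfect and $n$ is the transpose of the injective map $\gamma$. So $n$ is
surjective and $N/(\gamma(\Gamma)\oplus K)\cong\Gamma/2\Gamma$, which gives
the discriminant. As $K$ is negative definite of rank $12$, there are finitely
many possibilities for $K$. There are then finitely many for $N$, which lies
between $\Gamma(2)\oplus K$ and $\frac12(\Gamma(2)\oplus K)$, and for
$\epsilon$. A morphism $N\to N'$ is determined by the embedding $K\to K'$ of
definite lattices, and there are finitely many of these.
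\end{proof}

\subsection{The functors $\CT_N$}
Let $N\in\CC_\sigma$. For $h\in\Gamma$ let $\CS_N^h\subset\CS_N$ be the open
subscheme where $\psi\gamma(h)$ is ample, and put
$\CS_N^\circ=\bigcup_h\CS_N^h$.

\begin{lemma}\label{chart}
The map $\pi_N\colon\CS_N^h\to\CM_N$ is an open immersion. Over
$\CS_N^\circ$, the universal family has a unique involution $\iota$ with
$\iota^*\psi=\psi\iota_N$.
\end{lemma}

\begin{proof}
The vector $\gamma(h)$ lies in at most one chamber of $N(G)$. So the map is
\'etale and injective on geometric points, hence an open immersion. The
automorphism $(\CX,\psi)\mapsto(\CX,\psi\iota_N)$ of $\CS_N$ preserves
$\CS_N^h$ and lies over the identity of $\CM_N$. It is therefore the identity
on every $\CS_N^h$, and so on $\CS_N^\circ$. This gives an automorphism $\iota$
with $\iota^*\psi=\psi\iota_N$. Uniqueness and $\iota^2=1$ follow from Theorem
\ref{ogus}(1).
\end{proof}

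\begin{definition}
An \emph{$N$-frame} of $y=(\CY,\tg,\CL,\mu)$ is an $N$-marking $\psi$ of its
K3 cover such that
\[
\psi\gamma=c^*\tg|_\Gamma\qquad\text{and}\qquad\Nm\psi=\tg\nu .
\]
Let $\CT_N$ be the functor of isomorphism classes of pairs $(y,\psi)$.
\end{definition}

Restriction of frames makes $\CT_N$ contravariant in $N$. Since $N$ contains
a copy of $N_\sigma$, forgetting the frame gives compatible maps
$\CT_N\to\uE_\sigma$.

\begin{proposition}\label{framed}
The map $(y,\psi)\mapsto(\CX,\psi)$ identifies $\CT_N$ with the open subscheme
of $\CS_N^\circ$ over which
\begin{itemize}
\item[(a)] $\iota$ has no fixed points, and
\item[(b)] $\Nm\psi(x)=\epsilon(x)\omega$ on $\CX/\iota$ for all $x\in K$.
\end{itemize}
\end{proposition}

\begin{proof}
Condition (a) is open by properness. Where it holds,
$c\colon\CX\to\CY=\CX/\iota$ is an \'etale double cover of a family of Enriques
surfaces. The $(-1)$-eigensheaf of $c_*\CO_\CX$, with its multiplication, is a
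canonizing datum with cover $\CX$. Condition (b) is open by $(\ast)$. Where it
holds, $\Nm\psi-\epsilon\omega$ factors through the surjection $n$. So there is
a unique homomorphism $\tg$ with $\tg(0,1)=\omega$ and $\tg\nu=\Nm\psi$. Now
\[
c^*\tg n=(1+\iota^*)\psi=\psi\gamma n,
\]
so $c^*\tg|_\Gamma=\psi\gamma$. Hence $\tg$ preserves the forms, and it is a
marking because $\Gamma$ is unimodular of rank $10$. We have obtained a framed
family.

Conversely, let $(y,\psi)\in\CT_N(S)$. Pulling back an ample class from each
geometric fibre of $\CY$ shows that $(\CX,\psi)\in\CS_N^\circ(S)$. The covering
involution takes $\psi$ to $c^*\Nm\psi-\psi=\psi\iota_N$, so it is the
involution of Lemma \ref{chart}, by Theorem \ref{ogus}(1). Thus (a) and (b)
hold, and the construction above recovers $y$.
\end{proof}

\begin{lemma}\label{local}
Let $y\in\uE_\sigma(S)$.
\begin{enumerate}
\item The family $y$ has a frame fppf locally on $S$.
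\item Let $\psi_1,\psi_2$ be frames of $y$, let $s$ be a geometric point of
$S$, and let $N\subset\Pic(\CX_s)$ be the sum of their images. Near $s$, both
are restrictions of one $N$-frame along morphisms of $\CC_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pass to a cover on which there is an $N_\sigma$-marking, choose a
geometric point $s$, and let $A\subset\Pic_{\CX/S}(S)$ be generated by the
image of this marking and $c^*\tg(\Gamma)$. For (2), let $A$ be generated by
the images of $\psi_1$ and $\psi_2$. In both cases the image $N$ of $A$ in
$\Pic(\CX_s)$ is an even overlattice of $N_\sigma$. It becomes an object of
$\CC_\sigma$ with $\gamma=c^*\tg_s|_\Gamma$ and $\nu=\tg_s^{-1}\Nm$. The kernel
of $A\to N$ is finitely generated, so by $(\ast)$ it vanishes near $s$. We
obtain a map $\psi\colon N\to\Pic_{\CX/S}$ near $s$. The finitely many
equations that make $\psi$ a frame hold at $s$, hence near $s$.
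\end{proof}

\section{The period space}\label{sec:per}

We now form the colimit of the schemes $\CM_N$ for $N\in\CC_\sigma$. In
general, gluing projective varieties along closed subvarieties can destroy
projectivity \cite[Example 14]{Ko}. The next lemma rules this out here.

\begin{lemma}\label{pluecker}
There are a projective scheme $B$ and finite morphisms
$\delta_N\colon\CM_N\to B$ such that $\delta_N\circ j^*=\delta_{N'}$ for every
morphism $j\colon N\to N'$ of $\CC_\sigma$.
\end{lemma}

\begin{proof}
Let $r=\binom{2\sigma}{\sigma}$, and let $B$ be the quotient of
$\PP^{r-1}_{\FF_p}$ by the finite group $\GL_r(\FF_p)$. For each $N$ choose a
linear injection $\bigwedge^{\sigma(N)}V_N\to\FF_p^r$. With the Pl\"ucker
embedding it gives a finite morphism
$\delta_N\colon\CM_N\hookrightarrow\PP^{r-1}\to B$. Any two injections differ
by an element of $\GL_r(\FF_p)$, so $\delta_N$ is independent of the choice.

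Given $j$, let $e_1,\dots,e_d$ be a basis of $\Lambda=N'/N$. In Pl\"ucker
coordinates, $j^*$ is given by the $\FF_p$-linear injection
\[
\textstyle\bigwedge^{\sigma(N')}(\Lambda^\perp/\Lambda)\longrightarrow
\bigwedge^{\sigma(N)}V_N,\qquad w\longmapsto e_1\wedge\dots\wedge e_d\wedge w.
\]
So $\delta_N\circ j^*$ arises from one of the allowed choices for $N'$, and it
equals $\delta_{N'}$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma 17]{Ko}}]\label{colim}
Let $B$ be of finite type over $\FF_p$, and let $(\delta_i\colon M_i\to B)_i$
be a finite diagram of finite $B$-schemes. Put
\[
\CA=\lim\nolimits_i\delta_{i*}\CO_{M_i},\qquad Q=\Spec_B\CA,
\]
and let $q_i\colon M_i\to Q$ be the natural maps.
\begin{enumerate}
\item $Q$ is finite over $B$, and $q\colon\coprod M_i\to Q$ is finite and
surjective.
\item $Q(k)=\colim_iM_i(k)$.
\item Let $U_i\subset M_i$ be open subsets with $\phi^{-1}(U_{i'})=U_i$ for
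every arrow $\phi\colon M_i\to M_{i'}$ of the diagram. Then $U_i=q_i^{-1}(U)$
for a unique open $U\subset Q$, and $U=\colim_iU_i$ in the category of schemes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $\CA$ is the kernel of a map of coherent sheaves, so it is a
coherent subalgebra of $\prod_i\delta_{i*}\CO_{M_i}$. Surjectivity follows by
lying over.

(2) By (1), the map $\colim_iM_i(k)\to Q(k)$ is surjective. We check
injectivity above a point $b\in B(k)$. Kernels commute with flat base change,
so we may replace $B$ by the spectrum of the completed local ring of $B_k$ at
$b$. Then $M_i$ is a disjoint union of local schemes, one for each $k$-point
above $b$. Fix a class in $\colim_iM_i(k)$ above $b$. The function equal to $1$
on the components in this class and to $0$ on all others is compatible with
the diagram. So it belongs to $\CA$, and it separates the image of this class
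from the images of the others.

(3) Two points in a fibre of $q$ underlie $k$-points with the same image, for
some $k$. By (2), these are joined by a chain of arrows of the diagram. Hence
$\coprod U_i$ is a union of fibres. Since $q$ is closed and surjective,
$\coprod U_i$ is the preimage of a unique open set $U$, which carries the
quotient topology. For the same reasons, compatible morphisms $U_i\to T$ induce
a unique continuous map $f\colon U\to T$. By construction
$\CO_U=\lim_iq_{i*}\CO_{U_i}$, so they also induce a unique map
$\CO_T\to f_*\CO_U$. It is local on stalks, because its composite with the
surjection $q$ is.
\end{proof}

\begin{definition}
Let $\widehat\CQ_\sigma=\colim_N\CM_N$ be the scheme given by Lemmas
\ref{finite}, \ref{pluecker} and \ref{colim}, with its maps
$q_N\colon\CM_N\to\widehat\CQ_\sigma$. It is finite over $B$, hence projective.
\end{definition}

\section{From framed to marked Enriques surfaces}\label{sec:main}

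For a non-empty finite set $H\subset\Gamma$, let $\CT_N^H\subset\CT_N$ be the
open subscheme where $\tg(h)$ is ample for all $h\in H$. By Lemma \ref{chart}
and Proposition \ref{framed}, $\pi_N$ embeds it as an open subscheme of
$\CM_N$.

\begin{lemma}\label{saturated}
There is a unique open subscheme $\CQ^H\subset\widehat\CQ_\sigma$ with
$q_N^{-1}(\CQ^H)=\pi_N(\CT_N^H)$ for all $N$. It is the colimit of the
$\CT_N^H$, both as a scheme and on $k$-points.
\end{lemma}

\begin{proof}
By Lemma \ref{colim} it suffices to show that
$(j^*)^{-1}\pi_N(\CT_N^H)=\pi_{N'}(\CT_{N'}^H)$ for each $j\colon N\to N'$.
Restricting frames gives the inclusion $\supset$. Conversely, suppose that
$(y,\psi)\in\CT_N^H(k)$ has period $G=j^*G'$. Then $N'\subset N(G)$, so $\psi$
extends to an $N'$-marking $\psi'$. The homomorphism $\Nm\psi'-\tg\nu'$ factors
through the $p$-group $N'/N$, and $\Pic(Y)$ has no $p$-torsion. So it
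vanishes, and $\psi'$ is a frame. Its period is $G'$, since $j^*$ is injective.
\end{proof}

Recall that a \emph{coarse moduli scheme} of a functor is a map to a scheme
that is universal among such maps and bijective on $k$-points for every $k$.

\begin{theorem}\label{main}
The functor $\uE_\sigma$ has a coarse moduli scheme $\CE_\sigma$, locally of
finite type over $\FF_p$. There is a surjective morphism
$\pi^E_\sigma\colon\CE_\sigma\to\CQ_\sigma$ onto a quasi-projective
$\FF_p$-scheme which is an open immersion Zariski locally on $\CE_\sigma$.
In particular, $\pi^E_\sigma$ is \'etale, and $\CQ_\sigma$ is separated, AF
and of finite type.
\end{theorem}

\begin{proof}
\emph{Step 1: The schemes and the period map.}
Put $\CQ_\sigma=\bigcup_{h\in\Gamma}\CQ^{\{h\}}$. This is open in
$\widehat\CQ_\sigma$, hence quasi-projective. Since $\pi_N$ is injective on
$\CT_N^{\{h\}}$, comparing preimages in the $\CM_N$ gives
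\[
\CQ^{\{h,h'\}}\cap\CQ^{\{h,h''\}}=\CQ^{\{h,h',h''\}}.
\]
We may therefore take a copy $\CE^h$ of $\CQ^{\{h\}}$ for each $h\in\Gamma$
and glue $\CE^h$ to $\CE^{h'}$ by the identity of $\CQ^{\{h,h'\}}$. The result
is a scheme $\CE_\sigma$ locally of finite type. The inclusions
$\CE^h\to\CQ_\sigma$ define a surjection $\pi^E_\sigma$ that is an open
immersion on each $\CE^h$.

\emph{Step 2: $\CE_\sigma$ is the colimit of the $\CT_N$.}
The maps $q_N\pi_N\colon\CT_N^{\{h\}}\to\CE^h$ glue to compatible maps
$\CT_N\to\CE_\sigma$. A point of $\CT_N^{\{h'\}}$ maps into $\CE^h$ exactly
when its period lies in $\pi_N(\CT_N^{\{h,h'\}})$. By injectivity of $\pi_N$ on
$\CT_N^{\{h'\}}$, this means that the point lies in $\CT_N^{\{h,h'\}}$. So the
preimage of $\CE^h$ in $\CT_N$ is $\CT_N^{\{h\}}$. By Lemma \ref{saturated},
each $\CE^h$ and each $\CE^h\cap\CE^{h'}$ is the colimit of its preimages.
Hence $\CE_\sigma=\colim_N\CT_N$, both as a scheme and on $k$-points.

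\emph{Step 3: The moduli property.}
Let $T$ be a scheme. A map $\uE_\sigma\to T$ gives compatible maps
$\CT_N\to T$. Conversely, suppose that such maps are given, and let
$y\in\uE_\sigma(S)$. By Lemma \ref{local}(1), $y$ has frames on an fppf cover
of $S$, and these define morphisms from the cover to $T$. By Lemma
\ref{local}(2) the morphisms do not depend on the frames, so they descend to
$S$. The two constructions are mutually inverse, and therefore
\[
\operatorname{Hom}(\uE_\sigma,T)=\lim\nolimits_N\operatorname{Hom}(\CT_N,T)
=\operatorname{Hom}(\CE_\sigma,T).
\]
Finally, every fppf cover of $\Spec k$ has a section. So Lemma \ref{local} also
gives $\uE_\sigma(k)=\colim_N\CT_N(k)=\CE_\sigma(k)$.
\end{proof}

\section{Some remarks about the schemes $\CE_\sigma$ and $\CQ_\sigma$}
\label{sec:rem}

\subsection{The moduli space is not fine}
The first obstruction is that K3 covers have quadratic twists, as noted in
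\cite[\S5]{Sc}. The second is that many branches meet at a point of Artin
invariant $1$, while a single frame accounts for only a few of them.

\begin{proposition}\label{notfine}
\leavevmode
\begin{enumerate}
\item The functor $\uE_\sigma$ is not an \'etale sheaf, so it is not
representable.
\item If $\sigma\geq2$, the fppf sheafification of $\uE_\sigma$ is not an
algebraic space, and the stack of the tuples in $\uE_\sigma$ is not algebraic.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be a supersingular elliptic curve over $k$ and $a\in E$ a point of
order $2$. The Kummer surface $X$ of $E\times E$ has Artin invariant $1$
\cite[Corollary 7.14]{Og79}. Lieberman's involution
$(x,x')\mapsto(a-x,x'+a)$ acts freely on it. Choosing a marking of the quotient
$Y$ gives $y=(Y,\tg,\CL,\mu)\in\uE_\sigma(k)$.

(1) Over $k(t)$ consider $y$ and $(Y,\tg,\CL,t\mu)$. They become isomorphic
over $k(\sqrt t)$. An isomorphism over $k(t)$ would consist of an automorphism
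$g$ of $Y_{k(t)}$ and $u\colon g^*\CL\cong\CL$ with
$t\mu\circ u^{\otimes2}=g^*\mu$. As $H^0(Y,T_Y)\subset H^0(X,T_X)=0$, the
automorphism scheme of $Y$ is \'etale, so $g$ is defined over $k$. Over $k$
there is $u_0\colon g^*\CL\cong\CL$ with $\mu\circ u_0^{\otimes2}=g^*\mu$. Then
$u=\lambda u_0$ with $\lambda\in k(t)$ and $t\lambda^2=1$, which is impossible.

(2) Let $\CF$ be the sheaf or the stack, and suppose that it is algebraic.
Refining an atlas by Lemma \ref{local}(1), we find a scheme $U$ carrying an
$N$-framed family, such that $U\to\CF$ is flat and locally of finite
presentation and some $u\in U(k)$ has fibre $y$. Thus
$\gamma(\Gamma)\subset N\subset P$, where $P=\Pic(X)$.

Let $D$ be the orthogonal complement of $\gamma(\Gamma)$ in $P/pP^\vee$. It is
a non-degenerate quadratic space of dimension $10$. For a non-zero isotropic
$e\in D$, the lattice $P_e$ of \eqref{Ne} contains $\gamma(\Gamma)$ and has
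Artin invariant $2$. Its inclusion in $P$ is a frame of $y$, which gives
$t_e\in\CT_{P_e}(k)$. We claim that $gN\subset P_e$ for some $g\in\Aut(y)$.

The families on $U$ and $\CT_{P_e}$ become isomorphic on an fppf cover $Z$ of
$U\times_\CF\CT_{P_e}$. At a point $z\in Z(k)$ above $(u,t_e)$, this
isomorphism is some $g\in\Aut(y)$. If $gN\not\subset P_e$, then $gN+P_e=P$.
By Lemma \ref{local}(2), all fibres near $z$ then have Artin invariant $1$.
But $Z\to\CT_{P_e}\to\CM_{P_e}$ is open, and only finitely many points of the
curve $\CM_{P_e}$ come from proper overlattices. This proves the claim.

The orthogonal complement of $N$ in $P/pP^\vee$ is the image $I$ of $pN^\vee$.
It is a totally isotropic subspace of $D$, so $|I|\leq p^5$. By the claim, the
subspaces $gI$ contain all isotropic vectors of $D$. In odd characteristic, at
most two automorphisms of an Enriques surface act trivially on its Picard
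group \cite[Theorem in \S1]{DM}, so $|\Aut(y)|\leq4$. But the number of
isotropic vectors of $D$ is $p^9\pm(p^5-p^4)>4p^5$, a contradiction.
\end{proof}

For $\sigma=1$ the sheafification is represented by $\CE_1$. Indeed, by Lemma
\ref{local} it is the colimit of the sheaves $\CT_N$, and these are then
\'etale schemes over $\FF_p$.

\subsection{The points of $\CQ_\sigma$}\label{sub:points}
An even overlattice of $N\in\CC_\sigma$ is again an object of $\CC_\sigma$.
Indeed, $\gamma$ stays primitive because $n$ stays surjective, and $\epsilon$
extends uniquely because the index is odd. Each $G\in\CM_N(k)$ comes from a
unique $G'\in\CM_{N(G)}(k)$, and the maps $j^*$ do not change the isomorphism
class of $(N(G),G')$. By Lemma \ref{colim}(2), $\widehat\CQ_\sigma(k)$ is
therefore the set of isomorphism classes of pairs $(N,G)$ with
$N\in\CC_\sigma$ and $N(G)=N$. The point $\pi^E_\sigma(y)$ is the pair given by
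the frame $N=\Pic(X)$.

In the next statement, (i) is Jang's criterion \cite{Ja}, and (ii) is the
analogue of Beauville's computation over $\mathbb C$
\cite[Corollary 5.5]{Bea}.

\begin{proposition}\label{image}
A pair $(N,G)$ with $N(G)=N$ lies in $\CQ_\sigma$ if and only if
\begin{itemize}
\item[(i)] $K$ contains no root, and
\item[(ii)] $\epsilon|_K$ is non-zero and vanishes on every $x\in K$ with
$x^2\equiv2\bmod4$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{saturated}, the pair lies in $\CQ_\sigma$ if and only if
$G\in\pi_N(\CT_N)$. Condition (i) says that $\gamma(\Gamma)$ meets a chamber.
By Theorem \ref{ogus}(3), this means that $G$ is the period of some
$(X,\psi)\in\CS_N^\circ(k)$. Identify $N$ with $\Pic(X)$. We show that
condition (a) of Proposition \ref{framed} always holds at such a point, and
that (b) is equivalent to (ii).

Let $(a_i)$ and $(a_i')$ be dual bases of $\Gamma$. The identity
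$x+\iota^*x=\sum_i\langle x,\gamma a_i\rangle\gamma a_i'$ holds on $N$, hence
on the free $W$-module $H^2_{\rm crys}(X/W)$ of the same rank, hence on its
reduction $H^2_{\rm dR}(X)$. A global $2$-form is orthogonal to all Chern
classes, so it is anti-invariant. As $p$ is odd, the fixed locus of $\iota$ is
then a smooth curve $C$, possibly empty, and $Y=X/\iota$ is smooth with
$c^*\omega_Y=\CO_X(-C)$. Now $c^*\Pic(Y)$ has finite index in
$\gamma(\Gamma)\cong\Gamma(2)$. So $Y$ has Picard number $10$ and an even
intersection form, and in particular it is minimal. If $C\neq\emptyset$, then
$\omega_Y$ is not nef, so $Y$ is $\PP^2$ or a ruled surface of Picard number
$2$. Hence $C=\emptyset$.

Define $\chi\colon K\to\ZZ/2\ZZ$ by $\Nm x=\chi(x)\omega$. It remains to show
that $\chi$ is the only linear form on $K$ with the properties in (ii).

Suppose that $\chi(x)=1$, and let $L$ be the line bundle of class $x$. We
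follow \cite[Lemma 5.9]{Bea}. The norm is a non-degenerate quadratic form on
$c_*L$ with values in $\omega_Y$. By Serre duality, $h^0(L)=h^2(L)$ and
$H^1(Y,c_*L)$ carries a perfect alternating form. So the Euler characteristic
$2+x^2/2$ of $L$ is even, and $4\mid x^2$.

Since $2^{12}$ does not divide the discriminant of $K$, there are $x,x'\in K$
with $\langle x,x'\rangle$ odd. The sequence
$0\to\FF_2\to c_*\FF_2\to\FF_2\to0$ of \'etale sheaves gives an exact sequence
\[
H^2(Y,\FF_2)\xrightarrow{\,c^*\,}H^2(X,\FF_2)\xrightarrow{\,c_*\,}H^2(Y,\FF_2),
\]
where $c_*$ is compatible with $\Nm$. If $\chi=0$, then $x\equiv c^*b$ modulo
$2$ for some $b$, and $\langle x,x'\rangle\equiv\langle b,c_*x'\rangle=0$.
Hence $\chi\neq0$, and $\chi$ has the properties in (ii).

One of $x,x',x+x'$ has square $2$ modulo $4$. Call it $z$. Let $\chi'$ be any
form as in (ii), and let $\chi'(v)=1$. Then $\chi'(v+z)=1$, so $4$ divides
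$v^2$ and $(v+z)^2$. Thus $\langle v,z\rangle$ is odd. Such vectors $v$
generate $K$, so $\chi'=\langle-,z\rangle\bmod2$. This proves uniqueness.
\end{proof}

\begin{remark}
The form $\epsilon$ does not appear in the period space of \cite{Be}. It is
needed for $\uE_\sigma$ because a $\Gamma(2)$-marking of the cover determines
$\tg$ only up to $\operatorname{Hom}(\Gamma,\ZZ/2\ZZ)$. For numerical markings
$\Gamma\to\Pic_{\CY/S}/\langle\omega\rangle$, omit $\epsilon$ and condition (b)
throughout. The same proofs then give Theorem \ref{main} for that functor. The
points of its period space are the classes of triples $(N,\gamma,G)$ with
$N(G)=N$ that satisfy (i), as in \cite[\S4]{Be}.
\end{remark}

\section{A Torelli theorem for supersingular Enriques surfaces}\label{sec:tor}

Let $O(\Gamma')$ be the group of automorphisms of $\Gamma'$ preserving the
form. It acts on markings by $\tg\mapsto\tg g^{-1}$. Since $\nu$ determines
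$\gamma$ and $\epsilon$, it also acts on $\CC_\sigma$ by
$(N,\nu)\mapsto(N,g\nu)$. This gives actions on $\widehat\CQ_\sigma$ and
$\CQ_\sigma$, for which the period is equivariant.

\begin{lemma}
The group $O(\Gamma')$ acts on $\CQ_\sigma$ through a finite quotient. Hence
$\CQ_\sigma/O(\Gamma')$ is a quasi-projective scheme whose $k$-points are the
orbits in $\CQ_\sigma(k)$.
\end{lemma}

\begin{proof}
The $g\in O(\Gamma)$ with $g\equiv1\bmod4$ form a subgroup of finite index in
$O(\Gamma')$. For such a $g$ put $\tilde g=1+\frac12\gamma(g-1)n$. This acts
as $g$ on $\gamma(\Gamma)$ and as $1$ on $K$, and
$(\tilde g-1)N^\vee\subset2N$. So $\tilde g$ is an isomorphism
$(N,g\nu)\to(N,\nu)$ that induces the identity of $\CM_N$. Thus $g$ acts
trivially on the colimit.
\end{proof}

\begin{theorem}\label{torelli}
The period map induces a bijection from the set of isomorphism classes of
supersingular Enriques surfaces over $k$ of Artin invariant at most $\sigma$
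to $(\CQ_\sigma/O(\Gamma'))(k)$.
\end{theorem}

\begin{proof}
Over $k$, a canonizing datum is unique up to isomorphism, and any two markings
differ by $O(\Gamma')$. So the map is well defined, and it is surjective by
Theorem \ref{main}. For injectivity we use the Weyl group, as in the complex
case \cite{Na}.

Suppose that $Y_1$ and $Y_2$ have the same image. By \S\ref{sub:points}, for
suitable markings there are bijective frames $\psi_i\colon N\to\Pic(X_i)$ with
the same period. The two ample cones give $\iota_N$-stable chambers
$\alpha_1,\alpha_2$ of $N$. Let $w\in\pm W_N$ be the unique element with
$w\alpha_1=\alpha_2$. Uniqueness gives $\iota_Nw\iota_N=w$. Since $w$ acts on
$V_N$ by $\pm1$, the marked surfaces $(X_1,\psi_1)$ and $(X_2,\psi_2w)$ have
the same period and the same chamber. So they are isomorphic. Under both
markings the covering involution acts as $\iota_N$. By Theorem \ref{ogus}(1)
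the isomorphism is equivariant, and it descends to $Y_1\cong Y_2$.
\end{proof}

\begin{remark}
Contrary to \cite[Proposition 7.3]{Be}, the period does depend on the marking,
with or without $\epsilon$. Otherwise every $g\in O(\Gamma)$ would extend to an
isometry of $N=\Pic(X)$. Its restriction to $K$ determines $g$ modulo $2$,
because $1-\iota_N$ embeds $N/(\gamma(\Gamma)\oplus K)\cong\Gamma/2\Gamma$ in
$K/2K$. The reduction of $O(\Gamma)$ modulo $2$ is $O^+_{10}(\FF_2)$
\cite[Theorem 3.6.3]{Ni}, whose order is divisible by $31$. So the finite group
$O(K)\subset\GL_{12}(\ZZ)$ would contain an element of order $31$, which is
impossible in rank less than $30$.
\end{remark}

\section*{List of symbols}

\noindent
\begin{tabular}{ll}
$\CS_N$, $\CM_N$ & Ogus' moduli space and period space\\
$\CC_\sigma$ & category of triples $(N,\gamma,\epsilon)$ with
$\sigma(N)\leq\sigma$\\
$\CT_N$, $\CT_N^H$ & $N$-framed Enriques surfaces; the locus where $H$ is
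ample\\
$\widehat\CQ_\sigma$, $\CQ_\sigma$ & colimit of the $\CM_N$; the open set of
periods of Enriques surfaces\\
$\uE_\sigma$, $\CE_\sigma$ & the moduli functor and its coarse moduli scheme
\end{tabular}

\end{document}
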